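\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\def\P{{\mathbb P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[R\'enyi divergence for lattice random vectors]{Exact asymptotics and critical orders in the R\'enyi central limit theorem for lattice random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be the normalized sum of $n$ independent copies of a lattice random vector in $\R^d$ with zero mean and identity covariance, and let $Z_n$ be the quantized Gaussian on the same lattice. For $d=1$, Fu and Li characterized the convergence $D_\alpha(S_n\|Z_n)\to0$ for $1<\alpha\le\infty$. We determine $D_\alpha(S_n\|Z_n)$ up to $o(1)$ for every order, in every dimension, with no further hypothesis. In particular, $D_\infty(S_n\|Z_n)$ is either always infinite or equal to $Mn+\frac{d-r}{2}\log(2\pi n)+\log\kappa+o(1)$, where $M$, $r$ and $\kappa$ are given by the exponential tilts of one summand. The error $o(1)$ cannot be improved.

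We also show how far the three conditions of Fu and Li for $\alpha=\infty$ are needed. The sub-Gaussian condition alone gives convergence for all orders up to $2n/d$. With the curvature condition added, $D_\infty$ tends to $\log k$ for an integer $k$, and convergence to zero holds for all orders up to $n\log n/\log k$. Both constants are optimal. For $d=1$, uniform separation follows from the other two conditions exactly when the maximal span exceeds one.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and preliminary tools}

\section{Introduction}

\subsection{Background}

Let $X_1,X_2,\dots$ be independent copies of a random vector $X$ in $\R^d$ with zero mean and covariance matrix $I_d$. Put
$$
T_n=X_1+\cdots+X_n,\qquad S_n=T_n/\sqrt n .
$$
For sums with densities, Barron \cite{Bar86} proved the central limit theorem (CLT) in relative entropy. Bobkov, Chistyakov and G\"otze \cite{BCG19} characterized the CLT in R\'enyi divergence of order $1<\alpha<\infty$, and Bobkov and G\"otze \cite{BG25a,BG24} did so for $\alpha=\infty$. See \cite{BG25b} for a survey.

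Throughout this paper $X$ is discrete, and the differences of its atoms generate a lattice $\Lambda\subset\R^d$ of covolume $v$. If $d=1$, then $\Lambda=h\Z$, where $h$ is the maximal span. Fix an atom $a$, so that $T_n$ takes values in $\cL_n=na+\Lambda$. For $x\in\cL_n$ let
$$
p_n(x)=\P(T_n=x),\qquad q_n(x)=\frac{v\,e^{-|x|^2/(2n)}}{(2\pi n)^{d/2}},\qquad Q_n=\sum_{y\in\cL_n}q_n(y).
$$
The quantized Gaussian $Z_n$ is given by $\P(Z_n=x/\sqrt n)=q_n(x)/Q_n$. With
$$
R_n=\frac{p_n}{q_n},\qquad A_{n,\alpha}=\sum_{x\in\cL_n}R_n(x)^\alpha q_n(x),\qquad \Gamma_n=\sup_{x\in\cL_n}R_n(x),
$$
the R\'enyi divergences are
\begin{equation}\label{eq:D}
\begin{aligned}
D_\alpha(S_n\|Z_n)&=\frac{\log A_{n,\alpha}}{\alpha-1}+\log Q_n,\\
D_\infty(S_n\|Z_n)&=\log\Gamma_n+\log Q_n .
\end{aligned}
\end{equation}
As usual, $D_1$ is the relative entropy. Its convergence for lattice random variables was studied by Takano \cite{Tak87} and by Gavalakis and Kontoyiannis \cite{GK24}.

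The orders $\alpha>1$ were treated by Fu and Li \cite{FL26} for $d=1$. Write
$$
L(t)=\E e^{t\cdot X},\qquad K(t)=\log L(t),\qquad A(t)=\frac{|t|^2}{2}-K(t),
$$
and $\beta=\alpha/(\alpha-1)$. Their Theorem 1.1 states that, for finite $\alpha$, the divergence tends to zero if and only if it is finite for some $n$ and $L(t)<e^{\beta t^2/2}$ for $t\ne0$. In that case it has an expansion in powers of $1/n$. Their Theorem 1.2 states that $D_\infty(S_n\|Z_n)\to0$ if and only if three conditions hold. We formulate these in $\R^d$, using the dual lattice $\Lambda^*=\{u:u\cdot x\in2\pi\Z\text{ for all }x\in\Lambda\}$.
\begin{itemize}
\item[(SG)] \emph{Sub-Gaussian condition.} $L(t)\le e^{|t|^2/2}$ for all $t\in\R^d$.
\item[(C)] \emph{Curvature condition.} The positive part of the largest eigenvalue of $\nabla^2A(t)$ tends to zero as $A(t)\to0$.
\item[(US)] \emph{Uniform separation.} For every $\eta>0$ there are $\delta>0$ and $\rho<1$ such that $|L(t+iu)|\le\rho L(t)$ whenever $A(t)\le\delta$ and $\operatorname{dist}(u,\Lambda^*)\ge\eta$.
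\end{itemize}
They also constructed a law of span one which satisfies (SG) and (C), but for which $\liminf D_\infty(S_n\|Z_n)\ge\log2$.

These results decide whether the divergence tends to zero. We ask what it does in general, and which orders can still be reached when (C) or (US) is dropped.

\subsection{Main results}

Write $p=p_1$ and $\Sigma_t=\nabla^2K(t)$. For $\beta\ge1$ put
$$
w_\beta(x)=p(x)e^{|x|^2/(2\beta)},\qquad \psi_\beta(t)=L(t)e^{-\beta|t|^2/2}.
$$
Let $M_\beta=\sup_t\log\psi_\beta(t)\in[0,\infty]$, and let $\cT_\beta$ be the set where this supremum is attained. The first theorem describes the finite orders.

\begin{thm}\label{thm:finite}
Let $1<\alpha<\infty$ and $\beta=\alpha/(\alpha-1)$. For each $n\ge1$,
\begin{equation}\label{eq:finiteness}
D_\alpha(S_n\|Z_n)<\infty\quad\Longleftrightarrow\quad\sum_xw_\beta(x)^{n\alpha}<\infty .
\end{equation}
Suppose that this holds for some $n$. Then $M_\beta<\infty$, the set $\cT_\beta$ is nonempty and compact, and the following statements hold.
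\begin{enumerate}
\item There are a rational $\lambda\in(0,d/2]$, an integer $0\le m\le d-1$ and a real $b_0$ such that
$$
D_\alpha(S_n\|Z_n)=\beta M_\beta n+\frac{(\frac d2-\lambda)\log n+m\log\log n}{\alpha-1}+b_0+o(1).
$$
The pair $(\lambda,m)$ is determined by $\int\psi_\beta^s\,dt\asymp e^{sM_\beta}s^{-\lambda}(\log s)^m$ as $s\to\infty$.
\item The difference $D_\alpha(S_n\|Z_n)-\beta M_\beta n$ tends to
\begin{equation}\label{eq:b0}
\frac1{\alpha-1}\log\sum_{t\in\cT_\beta}\frac{(\det\Sigma_t)^{(1-\alpha)/2}}{\sqrt{\det(\alpha I_d-(\alpha-1)\Sigma_t)}},
\end{equation}
where a term with zero denominator equals $+\infty$. If \eqref{eq:b0} is finite, there are constants $b_j$ such that, for every $N\ge1$,
$$
D_\alpha(S_n\|Z_n)=\beta M_\beta n+\sum_{j=0}^{N-1}b_jn^{-j}+O(n^{-N}).
$$
If $\cT_\beta=\{0\}$, the $b_j$ are polynomials in the cumulants of $X$.
\end{enumerate}
\end{thm}

For $\alpha=\infty$ the supremum $M_1$ may be approached at infinity, so maximum points have to be replaced by limit laws. Suppose that $M_1<\infty$. Let $P_t(x)=p(x)e^{t\cdot x}/L(t)$ be the tilted law, and let $\mu_t$ be its translate with mean zero. The set of \emph{limit tilts} is
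$$
\cM=\bigl\{\text{weak limits of sequences }\mu_{t_j}\text{ with }A(t_j)\to-M_1\bigr\}.
$$
We will see that $\cM$ is nonempty, and that each of its elements is sub-Gaussian and carried by a coset of $\Lambda$.

Let $\mu$ be any law on a coset of $\Lambda$ with finite covariance matrix $\Sigma_\mu$. The differences of its atoms generate a subgroup $\Lambda_\mu\subset\Lambda$. Let $r(\mu)$ be the rank of $\Lambda_\mu$, and $v_\mu$ its covolume in its linear span. Define
$$
\kappa(\mu)=\frac{v_\mu}{v\sqrt{\det'\Sigma_\mu}},
$$
where $\det'$ is the product of the nonzero eigenvalues. For a point mass we set $v_\mu=\det'\Sigma_\mu=1$. If $r(\mu)=d$, then $\kappa(\mu)=[\Lambda:\Lambda_\mu]/\sqrt{\det\Sigma_\mu}$.

\begin{thm}\label{thm:infinite}
If $M_1=\infty$, then $D_\infty(S_n\|Z_n)=\infty$ for every $n$. Otherwise
$$
D_\infty(S_n\|Z_n)=M_1n+\frac{d-r}{2}\log(2\pi n)+\log\kappa+o(1),
$$
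where
$$
r=\min_{\mu\in\cM}r(\mu),\qquad \kappa=\max\{\kappa(\mu):\mu\in\cM,\ r(\mu)=r\}.
$$
The maximum is attained.
\end{thm}

The first two parts of the next corollary extend the criteria of Fu and Li to $\R^d$. The third part identifies the limit when (US) is dropped.

\begin{coro}\label{coro:clt}
\leavevmode
\begin{enumerate}
\item Let $1<\alpha<\infty$. Then $D_\alpha(S_n\|Z_n)\to0$ if and only if $w_\beta\in\ell^\gamma$ for some $\gamma<\infty$ and $L(t)<e^{\beta|t|^2/2}$ for all $t\neq0$.
\item $D_\infty(S_n\|Z_n)\to0$ if and only if \textup{(SG)}, \textup{(C)} and \textup{(US)} hold.
\item Under \textup{(SG)} and \textup{(C)},
\begin{equation}\label{eq:k}
D_\infty(S_n\|Z_n)\to\log k,\qquad k=\max_{\mu\in\cM}\,[\Lambda:\Lambda_\mu]<\infty .
\end{equation}
If $d=1$, then $k\le2/h$. In particular, \textup{(SG)} and \textup{(C)} imply \textup{(US)} when $h>1$.
\end{enumerate}
\end{coro}

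We next let the order grow with $n$. Since $D_\alpha$ is nondecreasing in $\alpha$, each bound below also covers all smaller orders.

\begin{thm}\label{thm:growing}
Assume \textup{(SG)}.
\begin{enumerate}
\item We have $D_{2n/d}(S_n\|Z_n)\to0$.
\item If \textup{(C)} also holds and $k$ is as in \eqref{eq:k}, then for every $c>0$,
\begin{equation}\label{eq:nlogn}
\limsup_{n\to\infty}D_{cn\log n}(S_n\|Z_n)\le\Bigl(\log k-\frac1c\Bigr)_+ .
\end{equation}
\end{enumerate}
\end{thm}

The last theorem shows that these results are sharp.

\begin{thm}\label{thm:sharp}
Let $d\ge1$ and $0<h<2$. Each of the following occurs for some symmetric $X$ with $\Lambda=h\Z^d$ and $L(t)<e^{|t|^2/2}$ for all $t\ne0$.
\begin{enumerate}
\item The rank $r$ in Theorem \ref{thm:infinite} has any prescribed value in $\{0,\dots,d\}$.
\item $\limsup_nD_{cn}(S_n\|Z_n)=\infty$ for every $c>2/d$.
\item Condition \textup{(C)} holds, $k$ is any prescribed integer in $[1,2/h]$, and \eqref{eq:nlogn} is an equality for every $c>0$.
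\item $D_\infty(S_n\|Z_n)\to0$, but $D_\infty(S_n\|Z_n)>\eta_n$ for infinitely many $n$, where $\eta_n\to0$ is any prescribed sequence.
\end{enumerate}
\end{thm}

\begin{rmk}
(1) If $\alpha_n\to\infty$ and $\alpha_n\le 2n/d$, then $D_{\alpha_n}(S_n\|Z_n)\to0$ is \emph{equivalent} to (SG). Necessity follows by applying Corollary \ref{coro:clt}(1) to every fixed $\alpha$.

(2) For the example of Fu and Li, $h=1$ and (US) fails. Hence $k=2$, and $D_\infty(S_n\|Z_n)$ converges to exactly $\log2$. By Theorem \ref{thm:sharp}(3), such examples exist for every $h\le1$.

(3) For $0<\alpha\le1$ the divergence always tends to zero; see Remark \ref{rmk:small}. Thus every fixed positive order is covered. For growing orders, Theorem \ref{thm:growing} is optimal over the class of all laws. We do not determine the critical order of each individual law.
\end{rmk}

\subsection{Proof strategies}

\subsubsection{Theorem \ref{thm:finite}}
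The function $\psi_\beta$ is a Gaussian smoothing of $w_\beta$. Together with Chernoff's bound, this gives \eqref{eq:finiteness} and confines the sum $A_{n,\alpha}$ to points $x$ with $x/n$ near $\beta\cT_\beta$. There a saddle point expansion turns the sum into a Laplace integral with analytic phase.

\subsubsection{Theorem \ref{thm:infinite}}
We express $\Gamma_n$ exactly through the maximal probabilities of $\mu_t^{*n}$. A Gaussian approximation uniform in $t$ is not available, because the tilts may degenerate. Instead we prove a semicontinuity lemma: a law close to $\mu$ contains most of $\mu$ as a mixture component, so its convolution powers are essentially no more concentrated than those of $\mu$.

\subsubsection{Theorems \ref{thm:growing} and \ref{thm:sharp}}
A point $x=nt$ contributes about $R_n(x)^\alpha e^{-n|t|^2/2}$ to $A_{n,\alpha}$. Under (SG) we show that $R_n(nt)\le(1+o(1))e^{d|t|^2/4}$ uniformly, which gives the order $2n/d$. The main step is the inequality $\Sigma_t\ge e^{-|t|^2/2}I_d$ at the zeros of $A$. Moreover, each fixed atom keeps mass about $e^{-|t|^2/2}$ under $P_t$. Concentration on a sublattice therefore has no effect until $|t|^2/2$ is about $\log n$, which gives the order $n\log n$. For sharpness we plant a prescribed limit tilt at a sparse sequence of remote points.

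\subsection{Comparison with related works}

\subsubsection{Finite orders}
The division into bulk and tail follows \cite{BCG19,FL26}. Those papers use an Edgeworth expansion at the origin. We need the classical saddle point expansion (see Daniels \cite{Dan54}), since the main contribution may come from other points. The inequality $p_n(nx)\ge p(x)^n$ and the use of Poisson summation are taken from \cite{FL26}. The exponents $\lambda$ and $m$ come from the theory of analytic Laplace integrals \cite{AGV88,Lin17}.

\subsubsection{Infinite and growing orders}
The representation of the ratio by tilted laws, the inequality $|\nabla A|^2\le2A$ and the resulting moment bounds are due to Bobkov and G\"otze \cite{BG25a}. In their setting a bound on the density prevents the tilts from degenerating. Fu and Li \cite[Remark 10.4]{FL26} observed that concentration of tilts on a sublattice of index $k$ gives the lower bound $\log k$. Theorem \ref{thm:infinite} provides the matching upper bound and accounts for the covariance and the rank as well.

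Extracting a mixture component is a classical device. Its best known form is the Bernoulli part decomposition, used for example in \cite{GK24}. The construction in Section \ref{sec:examples} generalizes the one in \cite[Section 13]{FL26}.

\subsection{Notations}
\begin{itemize}
\item $V_n=(2\pi n)^{d/2}/v$, so that $q_n(x)=V_n^{-1}e^{-|x|^2/(2n)}$.
\item For a discrete law $\nu$, $\nu(x)$ is the mass at $x$, $\|\nu\|_\infty=\max_x\nu(x)$, and $\widehat\nu$ is the characteristic function.
\item $F$ is the closed Voronoi cell of $\Lambda^*$ at the origin. Its volume is $(2\pi)^d/v$.
\item $C$ and $c_0$ are positive constants independent of $n$, which may change from line to line.
\item Inequalities between symmetric matrices refer to quadratic forms.
\end{itemize}

\section{Preliminaries}

\subsection{Gaussian sums}
For a Schwartz function $f$ with $\widehat f(u)=\int f(x)e^{iu\cdot x}dx$, Poisson summation reads
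\begin{equation}\label{eq:poisson}
v\sum_{x\in z+\Lambda}f(x)=\sum_{u\in\Lambda^*}\widehat f(u)e^{-iu\cdot z}.
\end{equation}
It gives $Q_n=1+O(e^{-c_0n})$, so the term $\log Q_n$ in \eqref{eq:D} is negligible in all our expansions. For fixed $0<\delta<1$, it also shows that $V_n^{-1}\sum_{x\in\cL_n}e^{-\delta|x|^2/(2n)}$ is bounded. Hence
\begin{equation}\label{eq:gauss-tail}
\sum_{|x|>s}q_n(x)\le C_\delta\,e^{-(1-\delta)s^2/(2n)},\qquad s\ge0 .
\end{equation}

\subsection{Maximal probabilities}
We use the classical local limit theorem.

\begin{prop}[\cite{BR10}, Theorem 22.1]\label{prop:llt}
We have $V_n\sup_x|p_n(x)-q_n(x)|\to0$.
\end{prop}

Let $\mu$ be any law with finite second moments on a coset of $\Lambda$. After an affine change of variables in the affine hull of its support, the proposition gives
\begin{equation}\label{eq:llt}
(2\pi n)^{r(\mu)/2}\|\mu^{*n}\|_\infty\to v\kappa(\mu).
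\end{equation}

\begin{rmk}\label{rmk:small}
By Proposition \ref{prop:llt}, $\log R_n(T_n)\to0$ in probability and $\log R_n(T_n)\le C+|S_n|^2/2$. The right-hand side is uniformly integrable, so $\limsup_n\E\log R_n(T_n)\le0$. Since $D_\alpha$ is nonnegative and nondecreasing in $\alpha$ \cite{EH14}, it follows that $D_\alpha(S_n\|Z_n)\to0$ for $0<\alpha\le1$.
\end{rmk}

\begin{lem}\label{lem:fourier}
Let $\nu$ be a law on a coset of $\Lambda$, and let $x_0$ be an atom. Then
\begin{gather}
\|\nu^{*n}\|_\infty\le\frac{v}{(2\pi)^d}\int_F|\widehat\nu(u)|^n\,du,\label{eq:inversion}\\
|\widehat\nu(u)|\le\exp\Bigl(-\nu(x_0)\sum_x\nu(x)\bigl(1-\cos (u\cdot(x-x_0))\bigr)\Bigr).\label{eq:modulus}
\end{gather}
If $x_0,\dots,x_d$ are affinely independent atoms, then
\begin{equation}\label{eq:simplex}
\|\nu^{*n}\|_\infty\le\prod_{i=1}^d\bigl(n\,\nu(x_0)\nu(x_i)\bigr)^{-1/2}.
\end{equation}
\end{lem}

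\begin{proof}
Fourier inversion gives \eqref{eq:inversion}. In the identity
$$
1-|\widehat\nu(u)|^2=\sum_{x,y}\nu(x)\nu(y)\bigl(1-\cos(u\cdot(x-y))\bigr),
$$
keep the terms in which $x$ or $y$ equals $x_0$. Then $|z|\le e^{-(1-|z|^2)/2}$ gives \eqref{eq:modulus}.

The map $u\mapsto(u\cdot(x_i-x_0))_{i=1}^d$ is a surjective homomorphism from $\R^d/\Lambda^*$ to $(\R/2\pi\Z)^d$, so it preserves Haar measure. Thus \eqref{eq:simplex} follows from \eqref{eq:inversion}, \eqref{eq:modulus} and
$$
\frac1{2\pi}\int_{-\pi}^\pi e^{-s(1-\cos u)}du\le\frac1{2\pi}\int_\R e^{-2su^2/\pi^2}du\le s^{-1/2}.\qedhere
$$
\end{proof}

\subsection{Exponential tilts}
Suppose that $L$ is finite on $\R^d$. Then $K$ is real analytic. The law $P_t$ has the same atoms as $X$, mean $\nabla K(t)$ and covariance $\Sigma_t>0$. Moreover,
\begin{equation}\label{eq:tilt}
p_n(x)=L(t)^ne^{-t\cdot x}P_t^{*n}(x).
\end{equation}
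Equivalently, $R_n(x)=V_ne^{-nA(t)}e^{|x-nt|^2/(2n)}P_t^{*n}(x)$. Taking $t=x/n$ gives
\begin{equation}\label{eq:R-upper}
R_n(x)\le V_ne^{-nA(x/n)}\|\mu_{x/n}^{*n}\|_\infty .
\end{equation}
For arbitrary $t$ we may instead take $x$ to be a mode of $P_t^{*n}$. The two choices together yield
\begin{equation}\label{eq:Gamma}
\Gamma_n=V_n\sup_{t\in\R^d}e^{-nA(t)}\|\mu_t^{*n}\|_\infty .
\end{equation}

\subsection{Laplace integrals}

\begin{prop}[\cite{AGV88}, Chapter 7; \cite{Lin17}, Theorem 2.10]\label{prop:laplace}
Let $\Phi\ge0$ be real analytic on a connected open set $\Omega\subset\R^d$, with nonempty compact zero set. Let $f\in C_c^\infty(\Omega)$ be nonnegative, and positive on that zero set. Then
$$
\int_\Omega fe^{-s\Phi}\,dy\sim Cs^{-\lambda}(\log s)^m\quad\text{as }s\to\infty
$$
for some $C>0$, some rational $\lambda>0$ and some integer $0\le m\le d-1$.
\end{prop}

Near a zero $y_0$ we have $\Phi(y)\le C|y-y_0|^2$. So the integral is at least $c_0s^{-d/2}$ for large $s$, and $\lambda\le d/2$.

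\part{R\'enyi divergence of order $1<\alpha<\infty$}

\section{Finiteness and tail estimates}

In this part $\alpha$ is fixed, and we drop the subscript $\beta$ from $w$, $\psi$, $M$ and $\cT$. Completing the square gives
\begin{equation}\label{eq:smoothing}
\psi(t)=\sum_{y\in a+\Lambda}w(y)e^{-|y-\beta t|^2/(2\beta)} .
\end{equation}

\begin{lem}\label{lem:psi}
Suppose that $w\in\ell^\gamma$, where $1\le\gamma<\infty$. Then $\psi$ is finite, tends to zero at infinity and belongs to $L^\gamma(\R^d)$. Moreover,
$$
\sum_{x\in\cL_n}\psi\Bigl(\frac{x}{\beta n}\Bigr)^\gamma\le Cn^d .
$$
\end{lem}

\begin{proof}
The number $\Theta=\sup_z\sum_{y\in\Lambda}e^{-|y-z|^2/(2\beta)}$ is finite. By \eqref{eq:smoothing} and H\"older's inequality,
$$
\psi(t)^\gamma\le\Theta^{\gamma-1}\sum_yw(y)^\gamma e^{-|y-\beta t|^2/(2\beta)} .
$$
This gives finiteness and integrability, and decay follows by dominated convergence. The set $\cL_n/n$ is a union of $n^d$ cosets of $\Lambda$. Summing over $\beta t\in\cL_n/n$ therefore gives the bound $\Theta^\gamma n^d\sum_y w(y)^\gamma$.
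\end{proof}

\begin{prop}\label{prop:finiteness}
The equivalence \eqref{eq:finiteness} holds.
\end{prop}

\begin{proof}
Since $\alpha-1=\alpha/\beta$,
$$
R_n(x)^\alpha q_n(x)=V_n^{\alpha-1}\bigl(p_n(x)e^{|x|^2/(2\beta n)}\bigr)^\alpha .
$$
From $p_n(ny)\ge p(y)^n$ we get $A_{n,\alpha}\ge V_n^{\alpha-1}\sum_yw(y)^{n\alpha}$. Conversely, Chernoff's bound $p_n(x)\le L(t)^ne^{-t\cdot x}$ at $t=x/(\beta n)$ gives
\begin{equation}\label{eq:chernoff}
R_n(x)^\alpha q_n(x)\le V_n^{\alpha-1}\psi\Bigl(\frac x{\beta n}\Bigr)^{n\alpha}.
\end{equation}
Now apply Lemma \ref{lem:psi} with $\gamma=n\alpha$.
\end{proof}

For the rest of this part assume that $w\in\ell^\gamma$ for some $1\le\gamma<\infty$. By Lemma \ref{lem:psi}, $M$ is finite and $\cT$ is nonempty and compact. As $\Sigma_t>0$, the map $\nabla K$ is an analytic diffeomorphism from $\R^d$ onto a connected open set $\Omega$. For $t\in\cT$ we have $\nabla K(t)=\beta t$, so $\beta\cT\subset\Omega$. Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $\beta\cT$.

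\begin{prop}\label{prop:tail}
There is $\delta>0$ such that, as $n\to\infty$,
$$
\sum_{x\in\cL_n}\bigl(1-\chi(x/n)\bigr)R_n(x)^\alpha q_n(x)=O\bigl(e^{n\alpha M-\delta n}\bigr).
$$
\end{prop}

\begin{proof}
There is $\delta>0$ such that $\psi(y/\beta)\le e^{M-\delta}$ wherever $\chi(y)\neq1$. For $n\alpha\ge\gamma$, \eqref{eq:chernoff} and Lemma \ref{lem:psi} bound the sum by $CV_n^{\alpha-1}n^de^{(M-\delta)(n\alpha-\gamma)}$. Since $\alpha>1$, the polynomial factor can be absorbed.
\end{proof}

\section{Bulk estimate}

\begin{lem}\label{lem:saddle}
There are smooth functions $e_j$ with $e_0=1$ such that, for every $N\ge1$,
$$
V_nP_t^{*n}(n\nabla K(t))=(\det\Sigma_t)^{-1/2}\sum_{j=0}^{N-1}e_j(t)n^{-j}+O(n^{-N}),
$$
uniformly over $t$ in a compact set with $n\nabla K(t)\in\cL_n$. Each $e_j(t)$ is a polynomial in the entries of $\Sigma_t^{-1}$ and the derivatives of $K$ at $t$.
\end{lem}

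\begin{proof}
By Fourier inversion, the left-hand side equals
$$
(2\pi)^{-d/2}\int_{\sqrt nF}\widehat\mu_t(z/\sqrt n)^n\,dz .
$$
On the compact set of $t$ we have $|\widehat\mu_t(u)|\le e^{-c_0|u|^2}$ for $u\in F$. Near $u=0$ this follows from Taylor's formula. Elsewhere it follows from compactness, because $|\widehat\mu_t|<1$ outside $\Lambda^*$. Hence the region $|z|>\log n$ contributes less than any power of $1/n$.

For $|z|\le\log n$, Taylor expansion of $\log\widehat\mu_t$ gives, uniformly,
$$
\widehat\mu_t(z/\sqrt n)^n=e^{-z\cdot\Sigma_tz/2}\Bigl(1+\sum_{j=1}^{2N}n^{-j/2}\Pi_j(t,z)+O(n^{-N})\Bigr).
$$
Here $\Pi_j$ is a polynomial in $z$ and in the derivatives of $K$ at $t$, and its parity in $z$ is that of $j$. Integrate, and extend the Gaussian integrals to $\R^d$. The odd terms vanish, and the even terms have the stated form.
\end{proof}

Let $K^*(y)=\sup_s(s\cdot y-K(s))$. For $y=\nabla K(t)$ this equals $t\cdot y-K(t)$. We define a real analytic function on $\Omega$ by
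$$
\Phi(y)=\alpha\Bigl(M+K^*(y)-\frac{|y|^2}{2\beta}\Bigr).
$$
For $y=\nabla K(t)$ we have
\begin{equation}\label{eq:sandwich}
\alpha\bigl(M-\log\psi(y/\beta)\bigr)\le\Phi(y)\le\alpha\bigl(M-\log\psi(t)\bigr).
\end{equation}
The first inequality comes from the choice $s=y/\beta$ in $K^*$. The second comes from $t\cdot y\le\beta|t|^2/2+|y|^2/(2\beta)$. Consequently $\Phi\ge0$, and its zero set is exactly $\beta\cT$.

\begin{lem}\label{lem:riemann}
For $f\in C_c^\infty(\Omega)$ and every $N$,
$$
\frac v{n^d}\sum_{y\in\cL_n/n}f(y)e^{-n\Phi(y)}=\int_\Omega fe^{-n\Phi}\,dy+O(n^{-N}).
$$
\end{lem}

\begin{proof}
For a small fixed $\varepsilon>0$ and all $y\in\supp f$,
$$
0\le\Phi(y-\varepsilon\nabla\Phi(y))\le\Phi(y)-\tfrac\varepsilon2|\nabla\Phi(y)|^2 .
$$
Thus $|\nabla\Phi|\le C\sqrt\Phi$ on $\supp f$.

Consider a term in a derivative of order $\ell$ of $fe^{-n\Phi}$. Suppose that it contains $i$ first derivatives and $j$ higher derivatives of $\Phi$ as factors. Then $i+2j\le\ell$, and the term is bounded by
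$$
Cn^{i+j}\Phi^{i/2}e^{-n\Phi}\le Cn^{i/2+j}\le Cn^{\ell/2}.
$$
So the Fourier transform of $fe^{-n\Phi}$ at $nu$ is $O(n^{-\ell/2}|u|^{-\ell})$. Apply \eqref{eq:poisson} to the lattice $\Lambda/n$, whose dual is $n\Lambda^*$, and take $\ell>\max\{d,2N\}$.
\end{proof}

\begin{prop}\label{prop:bulk}
There are smooth functions $f_j$ on $\Omega$, with $f_0(\nabla K(t))=(\det\Sigma_t)^{-\alpha/2}$, such that for every $N\ge1$,
\begin{equation}\label{eq:bulk}
e^{-n\alpha M}A_{n,\alpha}=\Bigl(\frac n{2\pi}\Bigr)^{d/2}\sum_{j=0}^{N-1}n^{-j}\int_\Omega\chi f_je^{-n\Phi}dy+O(n^{d/2-N}).
\end{equation}
\end{prop}

\begin{proof}
Let $y=x/n=\nabla K(t)\in\supp\chi$. By \eqref{eq:tilt}, $p_n(x)=e^{-nK^*(y)}P_t^{*n}(x)$. Raising the expansion of Lemma \ref{lem:saddle} to the power $\alpha$ gives
$$
R_n(x)^\alpha q_n(x)=V_n^{-1}e^{n\alpha M-n\Phi(y)}\Bigl(\sum_{j=0}^{N-1}f_j(y)n^{-j}+O(n^{-N})\Bigr).
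$$
There are $O(n^d)$ such points, and $V_n^{-1}=(n/2\pi)^{d/2}\,v/n^d$. Multiply by $\chi(y)$ and sum using Lemma \ref{lem:riemann}. Proposition \ref{prop:tail} bounds the rest of $A_{n,\alpha}$.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}

\begin{proof}
Only statements (1) and (2) remain. Put $J_n=\int\chi f_0e^{-n\Phi}dy$. We have $J_n\ge c_0n^{-d/2}$, and $|f_j|\le Cf_0$ on $\supp\chi$. So \eqref{eq:bulk} with $N>d/2$ gives
\begin{equation}\label{eq:A-J}
A_{n,\alpha}\sim e^{n\alpha M}(n/2\pi)^{d/2}J_n .
\end{equation}

\textbf{(1) The general formula.} Proposition \ref{prop:laplace} gives $J_n\sim Cn^{-\lambda}(\log n)^m$. Inserting this in \eqref{eq:A-J} and \eqref{eq:D} proves the formula.

To identify the exponents, let $\widetilde J(s)=e^{-sM}\int\psi^s\,dt$. By Lemma \ref{lem:psi}, the part of this integral outside any neighbourhood of $\cT$ is exponentially small. Hence Proposition \ref{prop:laplace} applies to $\widetilde J$ too. The first inequality in \eqref{eq:sandwich} gives $J_n\le C\widetilde J(n\alpha)$. The second, with the substitution $y=\nabla K(t)$ near $\cT$, gives $J_n\ge c_0\widetilde J(n\alpha)$ for large $n$. So the two integrals have the same exponents.

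\textbf{(2) The constant term and the expansion.} For $t\in\cT$, the Hessian of $\Phi$ at $\beta t$ is
$$
H_t=\alpha(\Sigma_t^{-1}-\beta^{-1}I_d)=\Sigma_t^{-1}\bigl(\alpha I_d-(\alpha-1)\Sigma_t\bigr)\ge0 .
$$
If some $H_t$ is singular, substitute $y=\beta t+z/\sqrt n$ in $J_n$. Fatou's lemma gives
$$
\liminf_{n\to\infty}n^{d/2}J_n\ge f_0(\beta t)\int_{\R^d}e^{-z\cdot H_tz/2}dz=\infty,
$$
in agreement with \eqref{eq:b0}.

Otherwise the zeros of $\Phi$ are nondegenerate, and hence finite in number. The ordinary Laplace method expands each $(n/2\pi)^{d/2}\int\chi f_je^{-n\Phi}dy$ in powers of $1/n$, to any order. For $j=0$ the constant term is $\sum_{t\in\cT}f_0(\beta t)(\det H_t)^{-1/2}$, which is the sum in \eqref{eq:b0}. Take logarithms in \eqref{eq:bulk}, where $N$ is arbitrary, to obtain the expansion.

Finally, if $\cT=\{0\}$, then $\Sigma_0=H_0=I_d$. The Taylor coefficients of $\Phi$ and $f_j$ at zero are then polynomials in the cumulants of $X$, and so are the $b_j$.
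\end{proof}

\part{R\'enyi divergence of infinite and growing order}

\section{Limit tilts}

In this section $M_1<\infty$. Put $B=A+M_1$, so that $\inf B=0$.

\begin{lem}\label{lem:compact}
We have $|t-\nabla K(t)|^2\le2B(t)$. Every sequence with $B(t_j)\to0$ has a subsequence along which $\mu_{t_j}$ converges weakly to some $\mu$. Along any such subsequence all moments converge. The limit has mean zero and satisfies
$$
\int e^{s\cdot y}d\mu(y)\le e^{|s|^2/2}\quad(s\in\R^d),\qquad\Sigma_\mu\le I_d .
$$
\end{lem}

\begin{proof}
Since $\nabla^2B\le I_d$, we have $0\le B(t-\nabla B(t))\le B(t)-|\nabla B(t)|^2/2$. This is the first claim. Next,
\begin{align*}
\log\int e^{s\cdot y}d\mu_t(y)&=\frac{|s|^2}2-B(t+s)+B(t)+s\cdot\nabla B(t)\\
&\le\frac12\bigl(|s|+\sqrt{2B(t)}\bigr)^2 .
\end{align*}
So every exponential moment of $\mu_{t_j}$ is bounded in $j$. The other claims follow from tightness and uniform integrability.
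\end{proof}

The next lemma takes the place of a uniform local limit theorem. It assumes no relation between $n_j$ and the speed at which $\nu_j$ converges.

\begin{lem}\label{lem:usc}
Let $\nu_j$ be laws on cosets of $\Lambda$ which converge weakly to a law $\mu$ with finite second moments. Then $\mu$ is carried by a coset of $\Lambda$, and after translations tending to zero, $\nu_j\to\mu$ in total variation. For any $n_j\to\infty$,
$$
\limsup_{j\to\infty}(2\pi n_j)^{r(\mu)/2}\|\nu_j^{*n_j}\|_\infty\le v\kappa(\mu).
$$
\end{lem}

\begin{proof}
The images of $\nu_j$ in $\R^d/\Lambda$ are point masses that converge weakly. So the image of $\mu$ is a point mass, and the points converge. After translations tending to zero, all the laws live on one coset. On that discrete set, weak convergence implies convergence in total variation.

Let $E$ be a finite set of atoms of $\mu$ whose differences generate $\Lambda_\mu$, and let $\mu_E$ be $\mu$ conditioned on $E$. Fix $0<\tau'<\tau<\mu(E)$. For large $j$ we have $\nu_j\ge\tau\mu_E$. Hence $\nu_j=\tau\mu_E+(1-\tau)\nu_j'$ for some law $\nu_j'$. Expand the convolution power binomially. Convolution with a law does not increase $\|\cdot\|_\infty$, so
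$$
\|\nu_j^{*n}\|_\infty\le\|\mu_E^{*\lceil\tau'n\rceil}\|_\infty+\P\bigl(\mathrm{Bin}(n,\tau)<\tau'n\bigr).
$$
The last term is exponentially small in $n$. By \eqref{eq:llt}, the upper limit in the lemma is at most $(\tau')^{-r(\mu)/2}v\kappa(\mu_E)$. Let $\tau'\uparrow\mu(E)$, and then let $E$ increase to the support of $\mu$. The matrices $\Sigma_{\mu_E}$ converge to $\Sigma_\mu$ and have the same range, so $\kappa(\mu_E)\to\kappa(\mu)$.
\end{proof}

We will use a standard fact (see, for example, \cite{AMN20}). If $\E Y=0$, $\E Y^2=1$ and $\E e^{sY}\le e^{s^2/2}$ for all $s$, then expansion at $s=0$ gives
\begin{equation}\label{eq:moments}
\E Y^3=0,\qquad\E Y^4\le3 .
\end{equation}
By polarization, (SG) forces all third moments of $X$ to vanish.

\begin{lem}\label{lem:span}
If such a random variable $Y$ takes values in a coset of $H\Z$, where $H>0$, then $H\le2$.
\end{lem}

\begin{proof}
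Let $-a_1\le0<a_2$ be consecutive points of the coset. Then $U=(Y+a_1)(Y-a_2)\ge0$. With $b=a_1a_2$, \eqref{eq:moments} gives
$$
\E U=1-b,\qquad\E UY=a_1-a_2,\qquad\E UY^2\le3-b .
$$
So $0\le b\le1$, and the Cauchy--Schwarz inequality yields
$$
H^2=(a_1-a_2)^2+4b\le(1-b)(3-b)+4b=3+b^2\le4 .\qedhere
$$
\end{proof}

\section{Proofs of Theorem \ref{thm:infinite} and Corollary \ref{coro:clt}}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Identity \eqref{eq:smoothing} also holds for $\beta=1$. So if $M_1=\infty$, then $w_1$ is unbounded. Since $R_n(nx)\ge V_nw_1(x)^n$, we get $\Gamma_n=\infty$.

Now let $M_1<\infty$, and for the moment define $\kappa$ as a supremum. By \eqref{eq:Gamma},
$$
\Gamma_n=V_ne^{nM_1}G_n,\qquad G_n=\sup_te^{-nB(t)}\|\mu_t^{*n}\|_\infty .
$$
We must show that the supremum $\kappa$ is attained and that $(2\pi n)^{r/2}G_n\to v\kappa$.

\textbf{(1) Lower bound.} Let $\mu_{t_j}\to\mu\in\cM$ with $B(t_j)\to0$. For fixed $n$, the convergence in total variation in Lemma \ref{lem:usc} gives $G_n\ge\|\mu^{*n}\|_\infty$. By \eqref{eq:llt},
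\begin{equation}\label{eq:G-lower}
\liminf_{n\to\infty}(2\pi n)^{r/2}G_n\ge v\kappa>0 .
\end{equation}

\textbf{(2) Upper bound.} Let $G=\limsup_n(2\pi n)^{r/2}G_n\in(0,\infty]$. Choose $n_j\to\infty$ and $t_j$ such that
$$
(2\pi n_j)^{r/2}e^{-n_jB(t_j)}\|\mu_{t_j}^{*n_j}\|_\infty\to G .
$$
Then $e^{-n_jB(t_j)}\ge c_0n_j^{-r/2}$, so $B(t_j)\to0$. By Lemma \ref{lem:compact} we may assume that $\mu_{t_j}\to\mu\in\cM$. If $r(\mu)>r$, Lemma \ref{lem:usc} would give $G=0$. So $r(\mu)=r$, and the same lemma gives $G\le v\kappa(\mu)\le v\kappa$. Together with \eqref{eq:G-lower}, this proves the convergence and shows that $\kappa=\kappa(\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:clt}]
(1) By Theorem \ref{thm:finite}, convergence to zero requires the summability condition and $M_\beta=0$. Given these, $0\in\cT_\beta$, and this point contributes $1$ to the sum in \eqref{eq:b0}. Every other point contributes a positive amount. So the limit is zero exactly when $\cT_\beta=\{0\}$.

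(2) Condition (SG) says that $M_1=0$, which is necessary by Theorem \ref{thm:infinite}. Assume it. Then $D_\infty(S_n\|Z_n)\to0$ if and only if $r=d$ and $\kappa=1$. Since $\Sigma_\mu\le I_d$, this holds if and only if $\Sigma_\mu=I_d$ and $\Lambda_\mu=\Lambda$ for all $\mu\in\cM$.

We have $\nabla^2A(t)=I_d-\Sigma_t$. By Lemma \ref{lem:compact}, (C) is therefore equivalent to $\Sigma_\mu=I_d$ for all $\mu\in\cM$.

Next, $|L(t+iu)|/L(t)=|\widehat\mu_t(u)|$ is $\Lambda^*$-periodic in $u$. Under weak convergence, characteristic functions converge uniformly on $F$. So (US) fails if and only if $|\widehat\mu(u)|=1$ for some $\mu\in\cM$ and $u\notin\Lambda^*$. This says that some nontrivial character of $\Lambda$ is trivial on $\Lambda_\mu$, that is, $\Lambda_\mu\ne\Lambda$.

(3) Under (SG) and (C), every $\mu\in\cM$ has covariance $I_d$. So $r=d$ and $\kappa(\mu)=[\Lambda:\Lambda_\mu]$, which gives \eqref{eq:k}. If $d=1$, apply Lemma \ref{lem:span} to a limit tilt of span $kh$ to get $kh\le2$. For $h>1$ this forces $k=1$, and (US) follows from part (2).
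\end{proof}

\section{Uniform upper bounds for $p_n/q_n$}

In this section (SG) holds, so $B=A$. We write $\omega(s)=e^s-1-s$, which is positive for $s\ne0$. The first two lemmas limit how fast the tilts can degenerate.

\begin{lem}\label{lem:contact}
If $A(t)=0$, then $\Sigma_t\ge e^{-|t|^2/2}I_d$.
\end{lem}

\begin{proof}
The fourth derivative of $e^s(s^2-4s+12)$ is $e^s(s^2+4s+8)>0$. So this function lies above its cubic Taylor polynomial $12+8s+3s^2+s^3$. Equivalently,
\begin{equation}\label{eq:omega}
\frac{s^2}{\omega(s)}\le2-\frac{2s}3+\frac{s^2}6,\qquad s\ne0 .
\end{equation}

We may assume that $t\ne0$. Since $t$ minimizes $A$, we have $\nabla K(t)=t$. Fix a unit vector $\theta$ and put
$$
u=|t|^2,\qquad b=\theta\cdot t,\qquad W=t\cdot X,\qquad Y=\theta\cdot X-b .
$$
The third moments of $X$ vanish, so
\begin{gather*}
\E Y=-b,\qquad\E YW=b,\qquad\E YW^2=-bu,\\
\E Y^2=1+b^2,\qquad\E Y^2W=-2b^2 .
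\end{gather*}
Also $\E e^W=e^{u/2}$ and $\E Ye^W=0$. It follows that $\E Y\omega(W)=0$ and
$$
e^{u/2}\,\theta\cdot\Sigma_t\theta=\E Y^2e^W=1-b^2+\E Y^2\omega(W).
$$
It remains to show that $\E Y^2\omega(W)\ge b^2$.

Let $\bar\omega=\E\omega(W)=e^{u/2}-1$ and $U=W^2-u\,\omega(W)/\bar\omega$. Then $\E YU=-bu$, and $U=0$ when $W=0$. We set the quotients below equal to zero on that event. By \eqref{eq:omega} and \eqref{eq:moments},
$$
\E\frac{U^2}{\omega(W)}=\E\frac{W^4}{\omega(W)}-\frac{u^2}{\bar\omega}\le2u+\frac{u^2}2-\frac{u^2}{e^{u/2}-1}\le u^2 .
$$
The last step uses $(e^s-1)^{-1}+\frac12=\frac12\coth\frac s2\ge\frac1s$ with $s=u/2$. The Cauchy--Schwarz inequality now gives
$$
b^2u^2=(\E YU)^2\le u^2\,\E Y^2\omega(W).\qedhere
$$
\end{proof}

\begin{lem}\label{lem:atoms}
For every unit vector $\theta$ there are atoms $y_1,\dots,y_d$ of $X$ such that $\theta\cdot(y_1+\cdots+y_d)>0$ and the vectors $\theta,y_2-y_1,\dots,y_d-y_1$ are linearly independent.
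\end{lem}

\begin{proof}
Let $\xi=\theta\cdot X$ and $U=(1,X-\xi\theta)\in\R\times\theta^\perp\cong\R^d$. Then $\E UU^\top=I_d$. Since third moments vanish, $\E\xi UU^\top=0$. Hence
$$
\E e^\xi UU^\top=I_d+\E\omega(\xi)UU^\top .
$$
The last matrix is positive semidefinite and nonzero, so the determinant of the sum exceeds one. For independent copies $(\xi_i,U_i)$, the Cauchy--Binet formula gives
$$
\det\E e^{s\xi}UU^\top=\frac1{d!}\,\E\Bigl[\det(U_1,\dots,U_d)^2e^{s(\xi_1+\cdots+\xi_d)}\Bigr].
$$
This is larger at $s=1$ than at $s=0$. So with positive probability $\det(U_1,\dots,U_d)\ne0$ and $\xi_1+\cdots+\xi_d>0$. The first property says that the projections of the $d$ atoms to $\theta^\perp$ are affinely independent, which is the required linear independence.
\end{proof}

\begin{prop}\label{prop:ratio}
Under \textup{(SG)},
\begin{equation}\label{eq:ratio1}
\limsup_{n\to\infty}\ \sup_{x\in\cL_n}R_n(x)e^{-d|x|^2/(4n^2)}\le1 .
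\end{equation}
If \textup{(C)} also holds, then for every $0<\delta<1$,
\begin{equation}\label{eq:ratio2}
\limsup_{n\to\infty}\ \sup\bigl\{R_n(x):|x|^2\le2(1-\delta)n^2\log n\bigr\}\le1 .
\end{equation}
\end{prop}

\begin{proof}
If either bound fails, it fails by a fixed margin at points $x_n=nt_n$, for $n$ in an infinite set. At these points $R_n(x_n)\ge1$. We pass to subsequences freely.

By \eqref{eq:R-upper}, $e^{nA(t_n)}\le V_n$, so $A(t_n)\to0$. We may thus assume that $\mu_{t_n}\to\mu\in\cM$. By Lemmas \ref{lem:compact} and \ref{lem:usc}, $P_{t_n}$ has an atom $\bar x_n$ with
\begin{equation}\label{eq:main-atom}
\bar x_n=t_n+O(1),\qquad P_{t_n}(\bar x_n)\ge c_0 .
\end{equation}
Moreover, \eqref{eq:R-upper} and (SG) give
\begin{equation}\label{eq:fixed-atom}
R_n(x_n)\le V_n\|\mu_{t_n}^{*n}\|_\infty,\qquad P_t(y)\ge p(y)e^{t\cdot y-|t|^2/2}.
\end{equation}

\textbf{(1) Proof of \eqref{eq:ratio1} when $t_n\to t\in\R^d$.} Here $A(t)=0$, $\mu=\mu_t$ and $\Lambda_\mu=\Lambda$. Lemmas \ref{lem:usc} and \ref{lem:contact} give
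$$
\limsup_nR_n(x_n)\le(\det\Sigma_t)^{-1/2}\le e^{d|t|^2/4},
$$
a contradiction.

\textbf{(2) Proof of \eqref{eq:ratio1} when $|t_n|\to\infty$.} Assume that $t_n/|t_n|\to\theta$, and take $y_1,\dots,y_d$ from Lemma \ref{lem:atoms}. Since $(\bar x_n-y_1)/|t_n|\to\theta$, the points $\bar x_n,y_1,\dots,y_d$ are affinely independent for large $n$. By \eqref{eq:simplex}, \eqref{eq:main-atom} and \eqref{eq:fixed-atom},
$$
R_n(x_n)e^{-d|t_n|^2/4}\le Ce^{-t_n\cdot(y_1+\cdots+y_d)/2}\to0,
$$
again a contradiction.

\textbf{(3) Proof of \eqref{eq:ratio2}.} Now $|t_n|^2/2\le(1-\delta)\log n$. By (C), $\Sigma_{t_n}\to I_d$. The third absolute moments of $\mu_{t_n}$ are bounded. So for every $0<\varepsilon<1$ there is $\eta>0$ such that, for large $n$,
$$
|\widehat\mu_{t_n}(u)|\le e^{-(1-\varepsilon)|u|^2/2},\qquad|u|\le\eta .
$$
Fix a finite set $E$ of atoms of $X$ whose differences generate $\Lambda$. By \eqref{eq:fixed-atom}, $P_{t_n}(y)\ge n^{-1+\delta/2}$ for $y\in E$ and large $n$. For $u\in F$ with $|u|\ge\eta$, compactness gives
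$$
\sum_{y\in E}\bigl(1-\cos(u\cdot(y-\bar x_n))\bigr)\ge|E|-\Bigl|\sum_{y\in E}e^{iu\cdot y}\Bigr|\ge c_0 .
$$
For these $u$, \eqref{eq:modulus} and \eqref{eq:main-atom} yield $|\widehat\mu_{t_n}(u)|^n\le\exp(-c_0n^{\delta/2})$. By \eqref{eq:inversion},
$$
R_n(x_n)\le\Bigl(\frac n{2\pi}\Bigr)^{d/2}\int_F|\widehat\mu_{t_n}(u)|^ndu\le(1-\varepsilon)^{-d/2}+o(1).
$$
For small $\varepsilon$ this is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:growing}}

\begin{proof}
Fix $\varepsilon>0$ and let $n$ be large.

(1) Let $\alpha=2n/d$. By \eqref{eq:ratio1},
$$
R_n(x)^\alpha q_n(x)\le e^{\varepsilon\alpha}e^{|x|^2/(2n)}q_n(x)=e^{\varepsilon\alpha}V_n^{-1}.
$$
We use this at the $O(n^{2d})$ points with $|x|\le n^2$. At the other points we use $R_n\le V_n$, which follows from \eqref{eq:R-upper}, together with \eqref{eq:gauss-tail}. This gives
$$
A_{n,\alpha}\le Cn^{2d}e^{\varepsilon\alpha}+CV_n^\alpha e^{-n^3/4}.
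$$
The second term tends to zero. Hence $\limsup_nD_{2n/d}(S_n\|Z_n)\le\varepsilon$, and $\varepsilon$ is arbitrary.

(2) Let $\alpha=cn\log n$ and $0<\delta<1$. In the region of \eqref{eq:ratio2} we have $R_n\le e^\varepsilon$. By \eqref{eq:k}, $R_n\le ke^\varepsilon$ everywhere. So \eqref{eq:gauss-tail} gives
$$
A_{n,\alpha}\le e^{\varepsilon\alpha}\Bigl(Q_n+C_\delta k^\alpha e^{-(1-\delta)^2n\log n}\Bigr).
$$
The upper limit in \eqref{eq:nlogn} is therefore at most $\varepsilon+(\log k-(1-\delta)^2/c)_+$. Let $\varepsilon$ and $\delta$ tend to zero.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:examples}

For a measure $\nu$ write $g_\nu(t)=e^{-|t|^2/2}\int e^{t\cdot x}d\nu(x)$.

\subsection{Laws with a prescribed span}

\begin{lem}\label{lem:pi}
For every $0<H\le2$ there is a symmetric, finitely supported law $\pi_H$ on $\R$ with variance one and maximal span $H$ such that
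$$
g_{\pi_H}(t)\le\exp(-c_0\min\{1,t^4\}).
$$
If $H<2$, it has at least three atoms.
\end{lem}

\begin{proof}
Write $4/H^2=\ell+2b$ with an integer $\ell\ge1$ and $0\le b<1/2$. Let $\epsilon_1,\dots,\epsilon_\ell$ be independent symmetric signs. Let $\zeta$ be independent of them, with $\P(\zeta=2)=\P(\zeta=-2)=b/4$ and $\P(\zeta=0)=1-b/2$. Take $\pi_H$ to be the law of $\frac H2(\epsilon_1+\cdots+\epsilon_\ell+\zeta)$. Only the inequality needs proof.

With $s=Ht/2$, the even function $-\log g_{\pi_H}(t)$ equals
$$
f(s)=(\ell+2b)\frac{s^2}2-\ell\log\cosh s-\log(1+b\sinh^2s).
$$
For $s>0$ put $\tau=\tanh s$ and $y=1/\cosh s$. Then
$$
f'(s)=(\ell+2b)(s-\tau)-\frac{2b(1-b)\tau^3}{b+(1-b)y^2}.
$$
Comparing power series gives $3\sinh s\le s(2+\cosh s)$. Since $\tau^2=1-y^2$, this can be written as
$$
s-\tau\ge\frac{2\tau^3}{(1+y)(1+2y)} .
$$
The Cauchy--Schwarz inequality gives
$$
\bigl((1-b)+3b\bigr)\bigl(b+(1-b)y^2\bigr)\ge b(1-b)(1+\sqrt3\,y)^2 .
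$$
Therefore
$$
f'(s)\ge2(1+2b)\tau^3\Bigl(\frac1{1+3y+2y^2}-\frac1{1+2\sqrt3\,y+3y^2}\Bigr)>0 .
$$
The middle expression is at least $c_0s^3$ for $0<s\le1$. Integration completes the proof.
\end{proof}

\subsection{Construction of the distribution}

Let $\Lambda=h\Z^d$ with $0<h<2$, and let $\nu_0=\pi_h^{\otimes d}$, carried by $a+\Lambda$. Let $\nu$ be a symmetric, finitely supported law on a coset of $\Lambda$, with $g_\nu(t)<1$ for $t\ne0$. Let $\nu_j$, $j\ge1$, be symmetric laws on $\supp\nu$ with $\nu_j\to\nu$ and $g_{\nu_j}\le g_\nu$. Consider vectors $z_j$ such that
\begin{equation}\label{eq:centres}
z_j+\supp\nu\subset a+\Lambda,\qquad|z_1|\ge\ell,\qquad|z_{j+1}|\ge|z_j|^2,
\end{equation}
and put $\varepsilon_j=\exp(-|z_j|^2/2+|z_j|^{7/4})$.

\begin{prop}\label{prop:plant}
There is $\ell$ such that the following holds for every sequence \eqref{eq:centres}. There is a symmetric $X\in a+\Lambda$ with covariance $I_d$ and lattice $\Lambda$ such that $A(t)>0$ for $t\ne0$ and $\cM=\{P_0,\nu\}$, where $P_0$ is the law of $X$. Moreover, for all even $n$ and all $j\ge1$,
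\begin{equation}\label{eq:peak}
R_n(nz_j)\ge V_n(1-\varepsilon_j)^n\|\nu_j^{*n}\|_\infty .
\end{equation}
\end{prop}

\begin{proof}
Set $z_0=0$, $z_{-j}=-z_j$, $\nu_{-j}=\nu_j$ and $\varepsilon_{-j}=\varepsilon_j$. Below, $o_\ell(1)$ tends to zero as $\ell\to\infty$, uniformly over the sequences \eqref{eq:centres}.

\textbf{(1) The law.} Define the symmetric measure
$$
\sigma=\sum_{j\ne0}(1-\varepsilon_j)\sum_y\nu_j(y)e^{-z_j\cdot y-|z_j|^2/2}\,\delta_{z_j+y}.
$$
Then $\int e^{|x|}d\sigma=o_\ell(1)$. Since $\pi_h$ has at least three atoms, the monomials of degree at most two are linearly independent on $\supp\nu_0$. So there is a symmetric signed measure $\sigma'$ on $\supp\nu_0$ with the same mass and second moments as $\sigma$, depending linearly on these data. In particular $|\sigma'|\le o_\ell(1)\nu_0$.

For large $\ell$, the measure $P_0=\nu_0-\sigma'+\sigma$ is thus a symmetric law with covariance $I_d$ and lattice $\Lambda$. For this law,
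\begin{equation}\label{eq:bumps}
\psi_1(t)=g_{\nu_0-\sigma'}(t)+\sum_{j\ne0}(1-\varepsilon_j)g_{\nu_j}(t-z_j).
\end{equation}

\textbf{(2) The strict inequality.} Give the first term of \eqref{eq:bumps} the index $0$. The term of index $i$ is at most $2\exp(-|t-z_i|^2/2+C|t-z_i|)$. Let $z_j$ be a centre nearest to $t$, and let $\Delta(t)$ be the sum of the terms with $i\ne j$. For these $i$,
$$
|t-z_i|\ge\tfrac12|z_i-z_j|\ge\tfrac14\max\{|z_i|,|z_j|,\ell\}.
$$
Hence $\Delta(t)=o_\ell(1)$ uniformly in $t$. For fixed large $\ell$, also $\Delta(t)\to0$ as $|j|\to\infty$. There are three cases.

\emph{Case 1: $|t-z_j|\ge1$.} Outside the unit ball, $g_\nu$ and $g_{\nu_0}$ are at most $1-c_0$. So $\psi_1(t)\le1-c_0+o_\ell(1)$.

\emph{Case 2: $0<|t|<1$.} The moments of $\sigma-\sigma'$ of order at most three vanish. By Lemma \ref{lem:pi}, for large $\ell$,
$$
\psi_1(t)\le1-c_0|t|^4+|t|^4\int e^{|x|}\,d(\sigma+|\sigma'|)<1 .
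$$

\emph{Case 3: $|t-z_j|<1$ and $j\ne0$.} The $2|j|$ other centres with $|i|\le|j|$ are at distance at least $|z_j|-|z_j|^{1/2}-1$ from $t$. The remaining ones are at distance at least $|z_i|/4\ge|z_j|^2/4$. So for large $\ell$,
$$
\Delta(t)\le\exp\bigl(-|z_j|^2/2+2|z_j|^{3/2}\bigr)<\varepsilon_j .
$$
Therefore $\psi_1(t)\le1-\varepsilon_j+\Delta(t)<1$.

\textbf{(3) The limit tilts.} Suppose that $\psi_1(t_i)\to1$. Along a bounded subsequence, $t_i\to0$ and $\mu_{t_i}\to P_0$. Now let $|t_i|\to\infty$. By Case 1, $t_i$ is eventually within distance one of some $z_{j_i}$, where $|j_i|\to\infty$. Then $g_\nu(t_i-z_{j_i})\to1$, so $t_i-z_{j_i}\to0$. By \eqref{eq:bumps}, $\psi_1(t_i+s)\to g_\nu(s)$ for every $s$. Thus
$$
\int e^{s\cdot(x-t_i)}dP_{t_i}(x)=e^{|s|^2/2}\,\frac{\psi_1(t_i+s)}{\psi_1(t_i)}\to\int e^{s\cdot y}d\nu(y).
$$
Since $\nabla K(t_i)-t_i\to0$, it follows that $\mu_{t_i}\to\nu$. The choices $t_i=0$ and $t_i=z_i$ show that both limits occur.

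\textbf{(4) The peaks.} The law $P_0$ dominates the $j$th part of $\sigma$. Hence
$$
p_n(nz_j)\ge(1-\varepsilon_j)^n\nu_j^{*n}(0)e^{-n|z_j|^2/2}.
$$
For even $n$, symmetry and the Cauchy--Schwarz inequality give $\nu_j^{*n}(0)=\|\nu_j^{*n}\|_\infty>0$. So $nz_j\in\cL_n$, and \eqref{eq:peak} follows.
\end{proof}

\subsection{Lower bounds for the divergence}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For (1)--(3), apply Proposition \ref{prop:plant} with $\nu_j=\nu$ for all $j\ge1$. Choose even integers $n_j\sim1/(|z_j|\varepsilon_j)$. Then
$$
\log n_j\sim|z_j|^2/2,\qquad(1-\varepsilon_j)^{n_j}\to1 .
$$
By \eqref{eq:peak} and \eqref{eq:llt}, along $n=n_j$,
\begin{equation}\label{eq:peak2}
R_n(nz_j)\ge(1-o(1))\,\kappa(\nu)(2\pi n)^{(d-r(\nu))/2}.
\end{equation}
Keeping a single term of $A_{n,\alpha}$ gives, for $\alpha>1$,
\begin{equation}\label{eq:one-term}
D_\alpha(S_n\|Z_n)\ge\frac{\alpha\log R_n(nz_j)-n|z_j|^2/2-\log V_n}{\alpha-1}+\log Q_n .
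\end{equation}

(1) Take $\nu=\pi_h^{\otimes r}\otimes\delta_0^{\otimes(d-r)}$, which has rank $r$.

(2) Take $\nu=\delta_0$ and $\alpha=cn$. Along $n=n_j$, \eqref{eq:peak2} and \eqref{eq:one-term} give
$$
D_{cn}(S_n\|Z_n)\ge\Bigl(\frac d2-\frac1c-o(1)\Bigr)\log n .
$$
This tends to infinity if $c>2/d$.

(3) Take $\nu=\pi_{kh}\otimes\pi_h^{\otimes(d-1)}$. Both limit tilts have covariance $I_d$, so (C) holds. Their lattices have indices $1$ and $k$ in $\Lambda$. Along $n=n_j$, \eqref{eq:peak2} and \eqref{eq:one-term} give
$$
D_{cn\log n}(S_n\|Z_n)\ge\log k-\frac1c-o(1).
$$
Since the divergence is nonnegative, equality holds in \eqref{eq:nlogn}.

(4) Take $\nu=\pi_h^{\otimes d}$, and let $\nu'$ be uniform on the atoms of $\nu$ nearest to the origin. Thus $\nu'$ is either $\delta_0$ or uniform on $\{\pm h/2\}^d$. In both cases $g_{\nu'}\le g_\nu$ and $\Sigma_{\nu'}<I_d$. Put $\nu_j=(j\nu+\nu')/(j+1)$ for $j\ge1$, so that $r(\nu_j)=d$ and $\kappa(\nu_j)>1$.

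The number $Q_n$ depends only on $n$ and $a+\Lambda$. By \eqref{eq:llt}, we can choose increasing even integers $n_j$ with
$$
\log\bigl(Q_{n_j}V_{n_j}\|\nu_j^{*n_j}\|_\infty\bigr)>\eta_{n_j}.
$$
Then choose $z_j$ in \eqref{eq:centres} so large that this inequality survives adding $n_j\log(1-\varepsilon_j)$ to its left-hand side. By \eqref{eq:peak}, $D_\infty(S_{n_j}\|Z_{n_j})>\eta_{n_j}$ for every $j$. On the other hand, both limit tilts have covariance $I_d$ and lattice $\Lambda$. So $D_\infty(S_n\|Z_n)\to0$ by Theorem \ref{thm:infinite}.
\end{proof}

\end{document}
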